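\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\dbar}{\bar\partial}
\newcommand{\iddbar}{i\partial\bar\partial}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\rmax}{rmax}
\DeclareMathOperator{\ev}{ev}

\title[Positive line bundles without sections]
{Positive line bundles without sections and the Levi problem
on weakly 1-complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A positive line bundle on a weakly $1$-complete manifold is ample on
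every sublevel set. In this article it is shown that, nevertheless, all
of its positive powers can have only the zero section. Consequently,
there is a K\"ahler manifold without non-constant holomorphic functions
which has a real analytic plurisubharmonic exhaustion, strictly
plurisubharmonic outside a smooth complex hypersurface. The examples are
built from rank two bundles on Cousin's quasi-torus, obtained by a
category argument for extensions with poles along divisors of small
degree. The same method yields a rank two bundle without meromorphic
sections on a three-dimensional quasi-torus.
\end{abstract}

\maketitle

\section{Introduction and the main theorems}

A connected complex manifold is \emph{weakly $1$-complete} if it carries
a smooth plurisubharmonic exhaustion function. Compact manifolds and
Stein manifolds are examples. So are the \emph{quasi-tori}
$\C^n/\Gamma$, where $\Gamma$ is a discrete subgroup of $\C^n$.

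The two basic existence theorems for holomorphic sections concern the
first two kinds of examples. Kodaira's theorem says that a positive line
bundle on a compact manifold is ample. Grauert's solution of the Levi
problem (\cite{Gr58}) says that a manifold with a strictly
plurisubharmonic exhaustion is Stein. Some strictness is indispensable,
since Cousin (\cite{Co}) had found non-compact quasi-tori on which all
holomorphic functions are constant. Grauert (\cite{Gr63}) showed further
that a pseudoconvex domain need not be holomorphically convex even when
it is strictly pseudoconvex at most boundary points. Accounts of the
subsequent work on the Levi problem can be found in \cite{Siu} and
\cite{Oh24}.

Much of Kodaira's theorem survives on weakly $1$-complete manifolds. By
the work of Nakano and Fujiki (ref.~\cite{Fu} and \cite{Oh83}), on each
sublevel set all high powers of a positive line bundle $L$ are very
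ample. Ohsawa (\cite{Oh79}) showed that $L$ need not be ample on the
whole manifold. Takayama (\cite{Ta1}) then proved that the adjoint
bundles of high powers of $L$ are ample on the whole manifold. On a
quasi-torus the canonical bundle is trivial, so high powers of $L$ have
many sections there. Chan's Index theorem (\cite{Ch}) goes beyond the
positive case and gives a vanishing theorem for every line bundle on a
quasi-torus without non-constant holomorphic functions.

There are positive results for the Levi problem as well. A weakly
$1$-complete manifold with negative canonical bundle is holomorphically
convex (Takayama, \cite{Ta3}). A surface with a real analytic
plurisubharmonic exhaustion which is strictly plurisubharmonic at one
point is a modification of a Stein space
(Mongodi--Slodkowski--Tomassini, \cite{MST}; see also \cite{DO}).

These results leave the weakest forms of the two existence theorems
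undecided.
\begin{enumerate}
\item[(A)] Does some positive power of a positive line bundle on a
weakly $1$-complete manifold have a non-zero holomorphic section?
\item[(B)] Does a weakly $1$-complete K\"ahler manifold, whose
exhaustion is strictly plurisubharmonic somewhere, have a non-constant
holomorphic function?
\end{enumerate}
The aim of this article is to answer both questions in the negative.

\subsection{The main theorems}

\begin{thm}\label{thm:kodaira}
For every $n\ge5$ there are a weakly $1$-complete manifold $Z$ of
dimension $n$ and a positive holomorphic line bundle $L$ on $Z$ such
that
\[
  H^0(Z,\OO_Z)=\C
  \qquad\text{and}\qquad
  H^0(Z,L^{k})=0\quad\text{for all }k\ge1 .
\]
\end{thm}

Passing to the total space of $L^{-1}$ gives the following.

\begin{thm}\label{thm:levi}
For every $n\ge6$ there are a connected complex manifold $Y$ of
dimension $n$, a smooth closed complex hypersurface $Z\subset Y$ and a
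real analytic plurisubharmonic exhaustion $\Psi$ of $Y$ such that
\begin{enumerate}
\item $Y$ carries a positive line bundle, and in particular is K\"ahler;
\item $\Psi$ is strictly plurisubharmonic on $Y\setminus Z$;
\item every holomorphic function on $Y$ is constant.
\end{enumerate}
\end{thm}

The phenomenon is a global one: on each sublevel set $\{\Psi<c\}$, the
holomorphic functions separate the points outside $Z$
(Remark~\ref{rem:final}). Thus no counterexample among relatively
compact domains is claimed. Nor are the dimensions claimed to be the
smallest possible.

The construction also shows that, for bundles of rank two on quasi-tori,
no twist need produce sections or the vanishing of higher cohomology.

\begin{thm}\label{thm:bundle}
Let $X$ be the two-dimensional quasi-torus of \S\ref{sec:X}. There is a
topologically trivial holomorphic vector bundle $\mathcal V$ of rank two
on the quasi-torus $X\times\C$ such that
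\[
  H^0(X\times\C,S^k\mathcal V\otimes M)=0
  \qquad\text{and}\qquad
  \dim H^1(X\times\C,S^k\mathcal V\otimes M)=\infty
\]
for every $k\ge1$ and every holomorphic line bundle $M$. In particular,
$\mathcal V$ has no non-zero meromorphic section.
\end{thm}

Note that $X\times\C$ is both quasi-projective and weakly $1$-complete.

\subsection{Methodology}

A line bundle on $X$ has a real degree, and it has no sections if this
degree is negative. Unlike a compact curve, $X$ contains effective
divisors $\Delta_\nu$ whose degrees tend to zero. Moreover, they
accumulate on a uniqueness set for holomorphic functions
(\S\ref{sec:divisors}).

Consider extensions $0\to\OO\to V_e\to B\to0$ given by principal parts
along a sum $\Delta$ of such divisors. On a compact curve, these are the
points of a secant variety (ref.~\cite{LN}). There is a map
$V_e\to\OO(\Delta)$. If $M(k\Delta)$ has no sections, it forces the
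leading coefficient of every section of $S^kV_e\otimes M$ to vanish on
$\Delta$. One more $\Delta_\nu$ can always be added to $\Delta$, at an
arbitrarily small cost in degree and by an arbitrarily small change of
$e$. Baire's theorem then gives a limit of such extensions for which
$S^kV_e\otimes M$ has no sections at all (\S\ref{sec:generic}). This is
the main point of the article. Theorem~\ref{thm:bundle} is deduced from
it in \S\ref{sec:bundle}.

For Theorem~\ref{thm:kodaira} the twist $M$ must not spoil positivity.
It is therefore taken to be a power of a flat bundle on a ramified
double cover of $X$ (\S\ref{sec:flat}). For each $k$ one obtains an
extension which excludes sections of the $k$-th power. These extensions
are placed in a single holomorphic family whose parameter space is a
second copy of $X$ (\S\ref{sec:family}). It remains to prove that the
tautological line bundle of the family is positive
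(\S\S\ref{sec:leafwise}--\ref{sec:positive}). This step is an analytic
counterpart of Gieseker's lemma on the ampleness of non-split extensions
(\cite{Gi}). It uses a truncation of Fourier series, in the spirit of
Takayama's Weak $\partial\dbar$-Lemma (\cite[Lemma 3.14]{Ta2}, see also
\cite[\S5.1]{Ch}).

\section{Preliminaries}

Pull-backs of bundles, forms and divisors are denoted by the same
letters as the original objects.

\subsection{Cousin's quasi-torus and a double cover}\label{sec:X}

Fix an irrational number $\alpha$. With coordinates $(u,v)$ on $\C^2$,
set
\[
  \Gamma:=\Z(1,0)+\Z(0,1)+\Z(\alpha,i),\qquad
  X:=\C^2/\Gamma,\qquad T:=\C/(\Z+i\Z).
\]
The coordinate $v$ defines a principal bundle $p\colon X\to T$ with
group $\C/\Z\cong\C^*$. Its transition functions are translations of $u$
by real constants. Let $J$ be the unitary flat line bundle on $T$ with
factors of automorphy $1$ and $e^{2\pi i\alpha}$ for the periods $1$ and
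$i$. Then $w:=e^{2\pi iu}$ is a nowhere vanishing holomorphic section of
$J$ over $X$.

The function $\varphi:=(\Im u)^2$ is a real analytic exhaustion of $X$
with $\iddbar\varphi=\frac i2\,du\wedge d\bar u$. As in \cite{Ch}, write
$K_c:=\{\varphi<c\}$ and $K:=\{\varphi=0\}$.

Let $\Sigma\to T$ be a double cover branched at two points, so that
$\Sigma$ has genus two. Set $X':=X\times_T\Sigma$. This is a principal
$\C^*$-bundle over $\Sigma$ and a ramified double cover of $X$. Denote
by $K'_c$ and $K'$ the preimages of $K_c$ and $K$ in $X'$. All these
sets are connected. The integral curves of $du=0$ in $X$ or $X'$ are
called the \emph{leaves}. They project locally biholomorphically to $T$
and $\Sigma$ respectively.

The image of $H_1(\Sigma,\Z)$ in $H_1(T,\Z)$ has finite index. Hence,
for $n\ne0$, the unitary flat bundle $J^n$ is non-trivial on both $T$
and $\Sigma$, and has no non-zero holomorphic section there. Expanding
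functions in Laurent series in $w$, one obtains
\begin{equation}\label{eq:constants}
  H^0(X,\OO)=H^0(X',\OO)=\C .
\end{equation}

\subsection{Divisors of small degree}\label{sec:divisors}

Fix a smooth function $\chi_0\ge0$ of integral $1$ with support in
$(-\frac12,\frac12)$. For a holomorphic line bundle $M$ on a connected
open neighbourhood of $\overline{K_{1/4}}$ in $X$, define
\[
  \deg M:=\int c_1(M,h)\wedge\chi_0(\Im u)\,\tfrac i2\,du\wedge d\bar u ,
\]
where $c_1(M,h)$ is the Chern form of any smooth hermitian metric. The
second factor is closed, semi-positive and compactly supported.
Therefore $\deg M$ depends only on the topological type of $M$, and the
Poincar\'e--Lelong formula shows that
\begin{equation}\label{eq:negative}
  \text{$M$ has no non-zero holomorphic section if $\deg M<0$.}
\end{equation}
For a bundle coming from $T$, $\deg$ is the usual degree.

By Dirichlet's theorem there are pairs of coprime integers
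$(l_\nu,m_\nu)$ with $0<m_1<m_2<\cdots$ such that the non-zero numbers
$\eta_\nu:=l_\nu+m_\nu\alpha$ tend to $0$. The linear form
\[
  \zeta_\nu:=v-i\,m_\nu u/\eta_\nu
\]
takes the values $-im_\nu/\eta_\nu$, $1$ and $il_\nu/\eta_\nu$ on the
three generators of $\Gamma$. It thus maps $\Gamma$ onto the lattice
$\Z+\Z\,i/\eta_\nu$, and induces a homomorphism
\[
  \pi_\nu\colon X\longrightarrow T_\nu:=\C/(\Z+\Z\,i/\eta_\nu).
\]
Its kernel is the closed curve
\[
  \Delta_\nu:=\C\gamma_\nu/\Z\gamma_\nu\cong\C^*,\qquad
  \gamma_\nu:=l_\nu(1,0)+m_\nu(\alpha,i)=(\eta_\nu,im_\nu).
\]
The directions of the $\gamma_\nu$ are pairwise distinct, so two of
these curves meet in a discrete set. For a finite set $I$ of indices,
write $\Delta_I:=\sum_{\nu\in I}\Delta_\nu$ and
$\deg\Delta_I:=\deg\OO(\Delta_I)$. Let $R\subset K$ be the image of
$\R\times i\R$, which is a totally real $2$-torus.

\begin{lemma}\label{lem:divisors}
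\leavevmode
\begin{enumerate}
\item One has $\deg\Delta_\nu=|\eta_\nu|$. The bundle $\OO(\Delta_I)$
has a hermitian metric whose Chern form restricts to
$(\deg\Delta_I)\,\frac i2\,dv\wedge d\bar v$ on every leaf.
\item The distance from any point of $R$ to $\Delta_\nu\cap R$ tends to
$0$ as $\nu\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The torus $T_\nu$ has area $1/|\eta_\nu|$. The line bundle of its origin
therefore has a metric with Chern form
$|\eta_\nu|\frac i2\,d\zeta_\nu\wedge d\bar\zeta_\nu$. Since
$d\zeta_\nu\equiv dv$ modulo $du$, pulling back and taking tensor
products gives (1).

The torus $R$ has the lattice basis $(1,0)$, $(\alpha,i)$. The circle
$\R\gamma_\nu/\Z\gamma_\nu\subset\Delta_\nu\cap R$ meets every circle
$\{v=\text{const}\}$ of $R$ in $m_\nu$ equally spaced points. This gives
(2).
\end{proof}

\subsection{A flat line bundle on the double cover}\label{sec:flat}

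The map $H_1(\Sigma,\Z)\to H_1(T,\Z)$ has a non-zero kernel. Fix a loop
$\ell$ representing a non-zero element of this kernel. Let $Q$ be a
unitary flat line bundle on $\Sigma$ whose holonomy along $\ell$ is not
a root of unity. The next lemma replaces \eqref{eq:negative} on $X'$.

\begin{lemma}\label{lem:gap}
For every $k\ge1$ there is $\delta_k>0$ with the following property. If
$\deg\Delta_I<\delta_k$, then $Q^k\otimes\OO(k\Delta_I)$ has no non-zero
holomorphic section on any connected open neighbourhood of $K'$.
\end{lemma}

\begin{proof}
Otherwise there are sets $I_j$ with
$\varepsilon_j:=\deg\Delta_{I_j}\to0$ and corresponding non-zero
sections $s_j$. As $K'$ is a real hypersurface, $s_j$ does not vanish
identically on it. Use the flat metric of $Q$ and the metric of
Lemma~\ref{lem:divisors}, and normalize so that $\max_{K'}|s_j|=1$. The
maximum is attained over a point of $X$ with a representative
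$(u_j,v_j)$, where $u_j$ is real and $v_j$ lies in the closed unit
square.

The curve $\widetilde\Sigma:=\Sigma\times_T\C$ is connected, being a
ramified double cover of $\C$. The line $v\mapsto(u_j,v)$ induces a
holomorphic map $\widetilde\Sigma\to X'$ with image in $K'$. By
Lemma~\ref{lem:divisors}, the pull-back of $\OO(k\Delta_{I_j})$ to this
line has a holomorphic frame of squared norm
$e^{-\pi k\varepsilon_j|v|^2}$. In this frame $s_j$ becomes a
holomorphic section $\tilde s_j$ of $Q^k$ on $\widetilde\Sigma$
satisfying
\[
  |\tilde s_j|^2\le e^{\pi k\varepsilon_j|v|^2},
\]
with equality at a point over the closed unit square.

By Montel's theorem, a subsequence converges to a holomorphic section
$\tilde s$ such that $|\tilde s|\le1$, with equality somewhere. The
maximum principle gives $|\tilde s|\equiv1$, so $\tilde s$ is parallel.
But $\ell$ is null-homotopic in $T$, and hence lifts to a closed loop in
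$\widetilde\Sigma$. The holonomy of $Q^k$ along this loop is not $1$,
which is a contradiction.
\end{proof}

\subsection{Extensions of line bundles}\label{sec:ext}

Let $B$ be a line bundle of positive degree on $T$. Denote by
$\mathcal Z$ the Fr\'echet space of smooth $\dbar$-closed $(0,1)$-forms
on $X$ with values in $B^{-1}$. For $e\in\mathcal Z$, let $V_e$ be the
smooth bundle $\OO\oplus B$ with the holomorphic structure
$(s_0,s_1)\mapsto(\dbar s_0+e\,s_1,\dbar s_1)$. It is an extension
\[
  0\longrightarrow\OO\longrightarrow V_e\longrightarrow B
  \longrightarrow0 ,
\]
and its isomorphism class depends only on the Dolbeault class of $e$.

Let $M$ be a holomorphic line bundle on an open subset of $X$ or $X'$. A
holomorphic section of $S^kV_e\otimes M$ is then a tuple
$(s_0,\dots,s_k)$ of smooth sections $s_j$ of $B^j\otimes M$ such that
\begin{equation}\label{eq:system}
  \dbar s_j+(j+1)\,e\,s_{j+1}=0\qquad(0\le j\le k,\quad s_{k+1}:=0).
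\end{equation}
In particular, the last entry which is not identically zero is
holomorphic.

Define a continuous linear map
$\lambda\colon\mathcal Z\to H^0(T,B)^*$ by
\begin{equation}\label{eq:lambda}
  \lambda(e)(\vartheta):=\int_{\{\Im u=t\}}\vartheta\,e\wedge du\wedge dv .
\end{equation}
The integrand is a $\dbar$-closed $(2,1)$-form on a surface, so it is
closed and the integral does not depend on $t\in\R$. Serre duality on
$T$, applied to forms pulled back from $T$, shows that $\lambda$ is
surjective.

\section{Extensions without sections}\label{sec:generic}

\subsection{Principal parts}

\begin{lemma}\label{lem:principal}
For every $\nu$ there is a smooth section $f_\nu$ of $B^{-1}$ on
$X\setminus\Delta_\nu$ with the following properties.
\begin{enumerate}
\item Near $\Delta_\nu$, it is meromorphic with polar divisor
$\Delta_\nu$.
\item The form $e_\nu\in\mathcal Z$, obtained by extending $\dbar f_\nu$
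by zero across $\Delta_\nu$, satisfies $\lambda(e_\nu)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be a small disc about $0$ in $T_\nu$. The coordinates
$(\zeta_\nu,u)$ identify $\pi_\nu^{-1}(D)$ with the Stein manifold
$D\times\C/\eta_\nu\Z$. Choose there a holomorphic section $\sigma$ of
$B^{-1}$ which is not identically zero on $\Delta_\nu$. Fix
$0\ne\vartheta\in H^0(T,B)$. Since $p$ is not constant on $\Delta_\nu$,
the function $(\vartheta\sigma)(0,u)$ has a non-zero Fourier
coefficient. After multiplying $\sigma$ by a power of
$e^{2\pi iu/\eta_\nu}$, one may assume that its constant coefficient is
non-zero.

Let $\chi$ be a smooth function with compact support in $D$, equal to
$1$ near $0$. Then $f_\nu:=\chi(\zeta_\nu)\,\sigma/\zeta_\nu$, extended
by zero outside $\pi_\nu^{-1}(D)$, satisfies (1). As
$du\wedge dv=du\wedge d\zeta_\nu$, Cauchy's formula gives
\[
  \lambda(e_\nu)(\vartheta)
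  =\pm2\pi i\int_0^{|\eta_\nu|}(\vartheta\sigma)(0,u)\,du\ne0 .\qedhere
\]
\end{proof}

For $\delta>0$, set
\[
  \mathcal S_\delta:=\Bigl\{\sum_{\nu\in I}c_\nu e_\nu\;:\;
  I\text{ finite},\ \deg\Delta_I<\delta,\ c_\nu\in\C\Bigr\}.
\]
Its closure $\overline{\mathcal S}_\delta$ in $\mathcal Z$ is a complete
metric space. Since $\deg\Delta_\nu\to0$, the relatively open subset
$\overline{\mathcal S}_\delta\cap\{\lambda\ne0\}$ is non-empty. A
property is said to hold for \emph{generic}
$e\in\overline{\mathcal S}_\delta$ if it holds outside a countable union
of closed nowhere dense subsets of $\overline{\mathcal S}_\delta$.

\subsection{The category argument}

\begin{prop}\label{prop:generic}
Let $k\ge1$ and $\delta>0$.
\begin{enumerate}
\item For generic $e\in\overline{\mathcal S}_\delta$, one has
$H^0(K_1,S^kV_e\otimes M)=0$ simultaneously for all holomorphic line
bundles $M$ on $K_1$ with $\deg M\le-k\delta$.
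\item If $\delta\le\delta_k$, then $H^0(K'_1,S^kV_e\otimes Q^k)=0$ for
generic $e\in\overline{\mathcal S}_\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
The two cases are treated together. Let $U$ be $K_1$ in case (1) and
$K'_1$ in case (2). Cover the compact set $\{\varphi\le\frac14\}$ by
finitely many coordinate balls $U_a$ which meet it, each relatively
compact in a larger coordinate ball in $U$. Their union $U_0$ is
connected. Fix a small closed ball $C$ inside one of them, say
$U_{a_0}$, and fix a hermitian metric on $B$.

In case (1), let $\mathcal M$ be the set of all $\OO^*$-valued cocycles
$(g_{ab})$ on this cover which define line bundles of degree at most
$-k\delta$. In case (2), let $\mathcal M$ consist of one locally
constant unitary cocycle defining $Q^k$. In both cases $\mathcal M$ is
closed under locally uniform convergence of $\OO^*$-valued cocycles.
Indeed, the degree depends continuously on the cocycle, as one sees by
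constructing a metric with a fixed partition of unity. Moreover,
\eqref{eq:negative} and Lemma~\ref{lem:gap} respectively give
\begin{equation}\label{eq:none}
  H^0\bigl(U_0,M\otimes\OO(k\Delta_I)\bigr)=0
  \qquad\text{for }M\in\mathcal M\text{ and }\deg\Delta_I<\delta .
\end{equation}

For integers $0\le d\le k$ and $N\ge1$, let $\mathcal C_{d,N}$ be the
set of those $e\in\overline{\mathcal S}_\delta$ for which there exist a
cocycle $(g_{ab})\in\mathcal M$ and a corresponding solution
$(s_0,\dots,s_d,0,\dots,0)$ of \eqref{eq:system} on $U_0$, whose local
representatives $s_{j,a}$ satisfy
\begin{equation}\label{eq:bounds}
  |g_{ab}|\le N,\qquad |s_{j,a}|\le N,\qquad \max_C|s_{d,a_0}|\ge1 .
\end{equation}
Every $e$ for which the assertion fails lies in some $\mathcal C_{d,N}$.
To see this, trivialize the line bundle on the larger balls and rescale
a non-zero section; its last non-zero entry is holomorphic, and so does
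not vanish identically on $C$. It therefore suffices to show that each
$\mathcal C_{d,N}$ is closed and has empty interior.

Consider a convergent sequence in $\mathcal C_{d,N}$, together with
cocycles and solutions satisfying \eqref{eq:bounds}. Note that
$|g_{ab}|\ge1/N$, as $g_{ba}=g_{ab}^{-1}$. Apply the interior estimates
for $\dbar$ to \eqref{eq:system}, successively for $j=d,d-1,\dots,0$.
They show that the $s_{j,a}$ are bounded in
$C^\infty_{\mathrm{loc}}(U_a)$. Along a subsequence, the cocycles and
the solutions thus converge in $C^\infty_{\mathrm{loc}}$. The limits
satisfy \eqref{eq:system} and \eqref{eq:bounds}, so $\mathcal C_{d,N}$
is closed.

Suppose that the interior of $\mathcal C_{d,N}$ is non-empty. It then
contains an element $e=\sum_{\nu\in I}c_\nu e_\nu$ with
$\deg\Delta_I<\delta$. For all large $\mu$ one has $\mu\notin I$ and
$\deg\Delta_{I\cup\{\mu\}}<\delta$. Choose $c_\mu\ne0$ so small that the
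forms
\[
  e^\mu:=e+c_\mu e_\mu\in\mathcal S_\delta
\]
belong to $\mathcal C_{d,N}$ and converge to $e$. Let
$M^\mu\in\mathcal M$ and $(s^\mu_0,\dots,s^\mu_d)$ be corresponding data
satisfying \eqref{eq:bounds}.

Fix such a $\mu$, and put $f:=\sum_{\nu\in I\cup\{\mu\}}c_\nu f_\nu$.
Outside $\Delta_{I\cup\{\mu\}}$ one has $\dbar f=e^\mu$, and therefore
\[
  \dbar\sum_{j=0}^d s^\mu_jf^j
  =\sum_{j=0}^d\bigl(\dbar s^\mu_j+(j+1)\,e^\mu s^\mu_{j+1}\bigr)f^j=0 .
\]
The product of $\sum_js^\mu_jf^j$ with the $k$-th power of a local
equation of $\Delta_{I\cup\{\mu\}}$ is locally bounded. By Riemann's
extension theorem, this sum is a holomorphic section of
$M^\mu\otimes\OO(k\Delta_{I\cup\{\mu\}})$ on $U_0$. Hence it vanishes by
\eqref{eq:none}. If $d=0$, this contradicts \eqref{eq:bounds}. If
$d\ge1$, it gives
\[
  s^\mu_d=-\sum_{j<d}s^\mu_jf^{\,j-d}\qquad\text{wherever }f\ne0 .
\]
Now $|f|$ tends to infinity at every point of $\Delta_\mu$ outside a
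discrete set. It follows that $s^\mu_d$ vanishes on
$\Delta_\mu\cap U_0$.

As above, pass to a subsequence along which the cocycles and the
solutions converge. The limit $s_d$ of the $s_d^\mu$ is a holomorphic
section of a line bundle on $U_0$, and it is non-zero by
\eqref{eq:bounds}. By Lemma~\ref{lem:divisors}\,(2), it vanishes on $R$
in case (1). In case (2) it vanishes on the preimage of $R$, since the
map $X'\to X$ is open. Either set contains a piece of a totally real
surface. As $U_0$ is a connected complex surface, $s_d$ vanishes
identically. This contradiction completes the proof.
\end{proof}

\begin{remark}
The degree of $B$ plays no role in Proposition~\ref{prop:generic}. In
(1), the determinant of $S^kV_e\otimes M$ can thus have arbitrarily
large degree. On an elliptic curve, the Riemann--Roch theorem would then
force sections to exist.
\end{remark}

\section{The case of vector bundles on a quasi-torus}\label{sec:bundle}

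\subsection{Restriction to a fibre}

The absence of sections passes from a single member of a family to the
total space.

\begin{lemma}\label{lem:fibre}
Let $N$ and $S$ be connected complex manifolds, $y\in S$, and
$\mathcal W$ a holomorphic vector bundle on $N\times S$. If
$H^0(N\times\{y\},\mathcal W)=0$, then $H^0(N\times S,\mathcal W)=0$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the ideal sheaf of $N\times\{y\}$. A non-zero
section of $\mathcal W$ vanishes to some finite order $r\ge0$ along
$N\times\{y\}$. It then induces a non-zero section of
$\mathcal W\otimes\mathcal I^r/\mathcal I^{r+1}$, which is a direct sum
of copies of $\mathcal W|_{N\times\{y\}}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bundle}}

Let $G$ be a line bundle of degree $1$ on $T$. For each $j\ge1$, apply
Proposition~\ref{prop:generic}\,(1) with $B=G^{2j}$ and $\delta=1$. By
Baire's theorem, one form $e$ serves for all $k\ge1$. The bundle
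$V_j:=V_e\otimes G^{-j}$ then satisfies
\begin{equation}\label{eq:Vj}
  H^0(X,S^kV_j\otimes M)=0
  \qquad\text{whenever }k\ge1\text{ and }\deg M\le k(j-1).
\end{equation}

By the Kazama--Dolbeault isomorphism (ref.~\cite[\S2.3]{Ch}), every
class in $H^1(X,B^{-1})$ is represented by a form $e'\,d\bar v$ whose
coefficient $e'$ is smooth and is holomorphic in $u$. Replace $e$ by
such a representative. The bundle $G^{-j}\oplus G^j$ has degree zero, so
it is smoothly trivial on $T$. Using a trivialization pulled back from
$T$, one can write $V_j$ as the trivial smooth bundle of rank two with
the operator $\dbar+a_j\,d\bar v$. Here $a_j$ is a smooth matrix-valued
function on $X$ which is holomorphic in $u$.

For $z\in\C$, set
\[
  a:=\sum_{j\ge1}e^{N_j(z-j)}\,\frac{\sin\pi(z-j)}{\pi(z-j)}\;a_j .
\]
Choose $N_j$ so large that the $j$-th term has $C^j$-norm at most
$2^{-j}$ on $\overline{K_j}\times\{|z|\le j-1\}$. Then $a$ is smooth on
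$X\times\C$ and holomorphic in $u$ and $z$. The operator
$\dbar+a\,d\bar v$ therefore has square zero. It defines a topologically
trivial holomorphic bundle $\mathcal V$ with
$\mathcal V|_{X\times\{j\}}\cong V_j$ for all $j\ge1$.

Let $M$ be a holomorphic line bundle on $X\times\C$. Its degree on
$X\times\{z\}$ does not depend on $z$. Hence \eqref{eq:Vj} applies for
large $j$, and Lemma~\ref{lem:fibre} gives
$H^0(X\times\C,S^k\mathcal V\otimes M)=0$. A meromorphic section of
$\mathcal V$ becomes holomorphic after twisting by its polar divisor, so
it must be zero.

Finally, let $H\cong\C^*\times\C$ be a fibre of $X\times\C\to T$. Since
$S^k\mathcal V\otimes M(H)$ has no non-zero section, the connecting map
\[
  H^0\bigl(H,S^k\mathcal V\otimes M(H)\bigr)\longrightarrow
  H^1(X\times\C,S^k\mathcal V\otimes M)
\]
is injective. Its source has infinite dimension because $H$ is Stein.
\qed

\section{The case of positive line bundles}

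From now on, $B$ is a fixed line bundle of degree two on $T$. By
Proposition~\ref{prop:generic}\,(2) and Baire's theorem, for every
$k\ge1$ one can choose $e^{(k)}\in\mathcal Z$ such that
\begin{equation}\label{eq:ek}
  \lambda(e^{(k)})\ne0
  \qquad\text{and}\qquad
  H^0(X',S^kV_{e^{(k)}}\otimes Q^k)=0 .
\end{equation}

\subsection{A family of extensions}\label{sec:family}

Denote by $B_1$ and $B_2$ the pull-backs of $B$ from the first and the
second factor of $X\times X$.

\begin{lemma}\label{lem:family}
There is a smooth $\dbar$-closed $(0,1)$-form $E$ on $X\times X$ with
values in $B_1^{-1}\otimes B_2$, whose restrictions
$E(y)\in\mathcal Z\otimes B_y$ to the slices $X\times\{y\}$ have the
following properties.
\begin{enumerate}
\item $\lambda(E(y))\ne0$ for every $y\in X$.
\item For every $k\ge1$ there are $y_k\in X$ and
$0\ne\beta_k\in B_{y_k}$ with $E(y_k)=e^{(k)}\otimes\beta_k$.
\end{enumerate}
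\end{lemma}

\begin{proof}
Let $\ev_y\in H^0(T,B)^*\otimes B_y$ be the evaluation at $p(y)$. The
linear system $|B|$ has no base points and maps $T$ onto $\PP^1$. Hence
$\ev_y$ is never zero, and one can choose $y_k$ and $\beta_k\ne0$ such
that
\[
  \ev_{y_k}=\lambda(e^{(k)})\otimes\beta_k
  \qquad\text{and}\qquad \Im u(y_k)=k .
\]
Applying a linear right inverse of $\lambda$ to $\ev_y$ gives a
$\dbar$-closed form $E_0$ with $\lambda(E_0(y))=\ev_y$ for all $y$.

The form $E$ is constructed as $E_0+\sum_{k\ge1}c_k\otimes\tau_k$, where
$c_k\in\ker\lambda$, and $\tau_k\in H^0(X,B)$ satisfies
\begin{equation}\label{eq:tau}
  \tau_k(y_k)=\beta_k,\qquad \tau_k(y_j)=0\quad\text{for }j<k .
\end{equation}
Suppose that the partial sum $E_{k-1}$ has been defined. Define $c_k$ by
$E_{k-1}(y_k)=(e^{(k)}-c_k)\otimes\beta_k$. Then $\lambda(c_k)=0$, since
$\lambda(E_{k-1}(y_k))=\ev_{y_k}$. It is claimed that $\tau_k$ can be
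chosen to satisfy \eqref{eq:tau} and to be arbitrarily small on
$\{|\Im u|\le k-1\}$.

Give $B$ a metric with translation invariant curvature on $T$. For every
$n$, the bundle $B\otimes J^n$ is isometrically isomorphic to a
translate of $B$. As $B$ is generated by its sections, there are a
constant $C_0$ and sections $\theta_n\in H^0(T,B\otimes J^n)$ with
$|\theta_n|\le C_0$ and $|\theta_n(p(y_k))|=1$. The section
$w^{-n}\theta_n$ of $B$ over $X$ has norm $e^{2\pi n\Im u}|\theta_n|$.
Rescale it to have the value $\beta_k$ at $y_k$. As $n\to+\infty$, the
rescaled sections tend to zero uniformly on $\{|\Im u|\le k-1\}$, and in
particular at $y_1,\dots,y_{k-1}$. By the triangular conditions
\eqref{eq:tau} for the earlier indices, their values at these points can
be cancelled by linear combinations of $\tau_1,\dots,\tau_{k-1}$ with
coefficients tending to zero. A further rescaling, by factors tending to
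$1$, proves the claim.

Choose $\tau_k$ so that the product of its supremum on
$\{|\Im u|\le k-1\}$ with the $C^k$-norm of $c_k$ on $\overline{K_k}$ is
at most $2^{-k}$. By Cauchy's estimates, the series converges in
$C^\infty_{\mathrm{loc}}(X\times X)$. Its sum is $\dbar$-closed and
satisfies (2). It also satisfies $\lambda(E(y))=\ev_y$, which gives (1).
\end{proof}

Pull $E$ back to $W:=X'\times X$. As in \S\ref{sec:ext}, it defines an
extension $V_E$ of $B_1\otimes B_2^{-1}$ by $\OO$. The bundle
$V:=V_E\otimes Q\otimes B_2^2$ thus fits into an exact sequence
\[
  0\longrightarrow A\longrightarrow V\longrightarrow A'\longrightarrow0,
  \qquad A:=Q\otimes B_2^2,\quad A':=Q\otimes B_1\otimes B_2 .
\]
Let
\[
  Z:=\PP(V)\qquad\text{and}\qquad L:=\OO_{\PP(V)}(1),
\]
where $\PP(V)$ is the bundle of one-dimensional quotients of $V$. Let
$\Phi$ be the sum of the functions $\varphi$ on the two factors of $W$.
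Then $Z$ has dimension five, and $\Phi$ is a real analytic
plurisubharmonic exhaustion of $Z$. The next two subsections show that
$L$ is positive.

\subsection{Strict plurisubharmonicity along the leaves}
\label{sec:leafwise}

For $e\in\mathcal Z$, let $\Omega_e\to X'$ be the holomorphic affine
line bundle of linear retractions of $V_e$ onto its subbundle $\OO$. A
retraction has the form $(s_0,s_1)\mapsto s_0+\xi s_1$ with
$\xi\in B^{-1}$. In this way $\xi$ is a smooth section of $B^{-1}$ over
$\Omega_e$, and it is an affine coordinate on each fibre. For every
local holomorphic section $(s_0,s_1)$ of $V_e$, the function
$s_0+\xi s_1$ is holomorphic on $\Omega_e$. This means that
\begin{equation}\label{eq:xi}
  \dbar\xi=e .
\end{equation}

\begin{lemma}\label{lem:leafwise}
Suppose that $\lambda(e)\ne0$, and let $t\in\R$. There is a smooth
function $\psi$ on $\Omega_e$ which is strictly plurisubharmonic on the
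preimage of every leaf contained in $\{\Im u=t\}$.
\end{lemma}

\begin{proof}
The pull-back of $B$ to $\Sigma$ has positive degree. Give it a metric
of positive curvature on $\Sigma$, and write $D'$ for the $(1,0)$-part
of a Chern connection. In this proof, differential operators on the
level set $\{\Im u=t\}\subset X'$ act along the leaves.

This level set is a flat circle bundle over $\Sigma$, with fibre
coordinate $x=\Re u\in\R/\Z$. Expand the restriction of $e$ to the
leaves as
\[
  \sum_{n\in\Z}\hat e_n\exp(2\pi inx),
\]
where $\hat e_n$ is a $(0,1)$-form on $\Sigma$ with values in
$B^{-1}\otimes J^{-n}$. Every $C^j$-norm of $\hat e_n$ decreases faster
than any power of $|n|$. Hodge theory on $\Sigma$ gives
$\hat e_n=h_n+\dbar\sigma_n$ with $h_n$ harmonic, that is, $D'h_n=0$.

The curvature of $B^{-1}\otimes J^{-n}$ is negative and does not depend
on $n$. The Bochner--Kodaira formula therefore gives
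\[
  \|\sigma_n\|_{L^2}\le C_1\|\dbar\sigma_n\|_{L^2}
  \le C_1\|\hat e_n\|_{L^2}
\]
with $C_1$ independent of $n$. In local flat unitary frames of $J$, the
operators in the equation $\dbar^*\dbar\sigma_n=\dbar^*\hat e_n$ do not
depend on $n$ either. By interior elliptic estimates, every $C^j$-norm
of $\sigma_n$ decreases rapidly. Hence
$\sigma:=\sum_n\sigma_n\exp(2\pi inx)$ and $h:=e-\dbar\sigma$ are smooth
on the level set, and $D'h=0$.

For $\vartheta\in H^0(T,B)$, the form $\vartheta\,dv$ is holomorphic on
$\Sigma$. By Stokes' theorem and \eqref{eq:lambda},
\[
  \int_\Sigma\vartheta\,h_0\wedge dv
  =\int_\Sigma\vartheta\,\hat e_0\wedge dv=\pm2\,\lambda(e)(\vartheta).
\]
Thus $h$ is not identically zero.

On the preimage of a leaf, $\xi':=\xi-\sigma$ satisfies $\dbar\xi'=h$ by
\eqref{eq:xi}, so $D'\dbar\xi'=0$. Along any holomorphic disc in this
preimage, with coordinate $z$, one therefore has
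\begin{equation}\label{eq:levi}
  \frac{\partial^2|\xi'|^2}{\partial z\,\partial\bar z}
  =|\nabla_z\xi'|^2+|h_{\bar z}|^2+\Theta(B)_{z\bar z}\,|\xi'|^2
  \ge|\nabla_z\xi'|^2+|h_{\bar z}|^2 ,
\end{equation}
where $\Theta(B)_{z\bar z}\ge0$ is the curvature of $B$. The first term
on the right is positive for vertical directions. The second is given by
a semi-positive $(1,1)$-form $\kappa$ along the leaves, which is not
identically zero.

Write $\kappa=\sum_n\kappa_n\exp(2\pi inx)$. Since
$\int_\Sigma\kappa_0>0$, there is a real function $g_0$ on $\Sigma$ with
$\kappa_0+\iddbar g_0>0$. For $n\ne0$, the flat bundle $J^{-n}$ has no
non-zero parallel section, so its Laplacian on sections is bijective.
Hence there is a unique smooth section $g_n$ of $J^{-n}$ with
$\kappa_n+\iddbar g_n=0$, and $g_{-n}=\overline{g_n}$. For large $N$,
the real function
\[
  g:=\sum_{|n|\le N}g_n\exp(2\pi inx)
\]
satisfies $\kappa+\iddbar g>0$ along all leaves of the level set,
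because the series for $\kappa$ converges uniformly.

Extend $\sigma$ and $g$ smoothly to $X'$, and set
$\psi:=|\xi-\sigma|^2+g$. On the preimage of a leaf in the level set,
\eqref{eq:levi} shows that the Levi form of $\psi$ is at least
$|D'\xi'|^2+\kappa+\iddbar g$. This is positive definite.
\end{proof}

\subsection{Positivity of $L$}\label{sec:positive}

Let $\rmax(a,b)$ be a regularized maximum which equals $\max(a,b)$ when
$|a-b|\ge1$ (ref.~\cite[Ch.~I, Lemma 5.18]{De}). It is smooth, convex
and non-decreasing in each variable, and satisfies
$\rmax(a+c,b+c)=\rmax(a,b)+c$. Therefore, if two metrics $he^{-\phi_1}$
and $he^{-\phi_2}$ on a line bundle have positive curvature at a point,
so does $he^{-\rmax(\phi_1,\phi_2)}$.

\begin{prop}\label{prop:positive}
The line bundle $L$ has a smooth hermitian metric with positive
curvature on $Z$.
\end{prop}

\begin{proof}
The composite $A\to V\to L$ is a section $s$ of $L\otimes A^{-1}$. It
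vanishes to first order along the smooth hypersurface
$D:=\PP(A')\cong W$ and nowhere else, and $L|_D\cong A'$. The complement
$\Omega:=Z\setminus D$ is the bundle of retractions of $V_E$ onto $\OO$.
After choosing a basis of $B_y$, its restriction to $X'\times\{y\}$ is
$\Omega_{E(y)}$. Fix $c>0$. The first three steps give a metric which
has positive curvature on $\{\Phi\le c\}$.

\smallskip
\emph{Step 1: near $D$.} The bundle $A'$ is pulled back from a positive
line bundle on $\Sigma\times T$. Multiplying the pulled back metric by
$e^{-\Phi}$ gives a metric with positive curvature on $W$. Extend it
from $L|_D$ to a smooth metric on $L$, and multiply the extension by
$e^{-N\|s\|^2}$, where $\|\cdot\|$ is any smooth metric on
$L\otimes A^{-1}$. At points of $D$, this adds to the curvature $N$
times a semi-positive form whose kernel is the tangent space of $D$. For
large $N$, the resulting metric $h_0$ has positive curvature on a
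neighbourhood of the compact set $D\cap\{\Phi\le c\}$.

\smallskip
\emph{Step 2: away from $D$.} Let $h_A$ be the product of the flat
metric of $Q$, a metric on $B_2^2$ pulled back from a positively curved
metric on $T$, and $e^{-\Phi}$. Its curvature form $\Theta_A$ is
semi-positive on $\Omega$. Its kernel is the tangent bundle of the
foliation $\mathcal F$ of $\Omega$ by the preimages of the curves
$(\text{leaf of }X')\times\{y\}$.

Let $C\subset\Omega$ be compact. Consider the map $\Omega\to\R\times X$
given by $\Im u$ on the first factor of $W$ and by the projection to the
second factor. By Lemmas~\ref{lem:family}\,(1) and~\ref{lem:leafwise},
for every $(t,y)\in\R\times X$ there is a smooth function on $\Omega$
whose Levi form is positive definite along $\mathcal F$ at the points
over $(t,y)$. By compactness, this remains true at all points of $C$
over a neighbourhood of $(t,y)$. Functions pulled back from $\R\times X$
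are constant along $\mathcal F$. A partition of unity on $\R\times X$
thus yields one smooth function $\psi$ whose Levi form is positive
definite along $\mathcal F$ at every point of $C$. One may take $\psi$
to be bounded, by cutting it off away from $C$. It follows that
\begin{equation}\label{eq:A}
  \Theta_A+\varepsilon\,\iddbar\psi>0\quad\text{on }C
  \quad\text{for all small }\varepsilon>0 .
\end{equation}

\smallskip
\emph{Step 3: gluing.} Measure $|s|$ with $h_0$ and $h_A$. Choose $r>0$
so that $h_0$ has positive curvature on $\{|s|\le r,\ \Phi\le c\}$.
Apply Step~2 to $C:=\{|s|\ge e^{-2}r,\ \Phi\le c\}$, and take
$\varepsilon$ so small that \eqref{eq:A} holds and
$|\varepsilon\psi|<1$. On $\Omega$, set
\[
  \phi:=\log\bigl(|s|^2/r^2\bigr)+2+\varepsilon\psi .
\]
The curvature of $h_0e^{-\phi}$ is $\Theta_A+\varepsilon\,\iddbar\psi$.
Moreover, $\phi>1$ where $|s|\ge r$, and $\phi<-1$ where
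$|s|\le e^{-2}r$. Hence $h_0e^{-\rmax(0,\phi)}$ is a smooth metric on
$L$ over $Z$, with positive curvature on $\{\Phi\le c\}$.

\smallskip
\emph{Step 4: passage to $Z$.} Fix a smooth metric $h$ on $L$. For every
$j\ge0$, Step~3 gives a smooth function $\phi_j$ such that
$he^{-\phi_j}$ has positive curvature on $\{\Phi\le j+2\}$. The same is
true of $\psi_j:=\phi_j+N_j(\Phi-j)$ for any $N_j\ge0$. Take $N_0=0$,
and choose the $N_j$ successively so large that
\[
  \psi_j<\psi_{j-1}-1\ \text{ on }\{\Phi=j-\tfrac12\},\qquad
  \psi_j>\psi_{j-1}+1\ \text{ on }\{\Phi=j+\tfrac12\}.
\]
Define $\psi_\infty$ to be $\psi_0$ on $\{\Phi\le\frac12\}$, and
$\rmax(\psi_{j-1},\psi_j)$ on $\{|\Phi-j|\le\frac12\}$ for $j\ge1$. Near
$\{\Phi=j+\frac12\}$ both adjacent definitions equal $\psi_j$. Thus
$\psi_\infty$ is smooth, and $he^{-\psi_\infty}$ has positive curvature
everywhere.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:kodaira} and \ref{thm:levi}}

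\begin{proof}[Proof of Theorem \ref{thm:kodaira}]
The manifold $Z$ is weakly $1$-complete, and $L$ is positive by
Proposition~\ref{prop:positive}. For every $k\ge0$ one has
\[
  H^0(Z,L^k)=H^0(X'\times X,S^kV).
\]
For $k=0$ this space is $\C$ by \eqref{eq:constants}. For $k\ge1$,
Lemma~\ref{lem:family}\,(2) gives
\[
  S^kV|_{X'\times\{y_k\}}\cong S^kV_{e^{(k)}}\otimes Q^k .
\]
This bundle has no non-zero section by \eqref{eq:ek}, so $H^0(Z,L^k)=0$
by Lemma~\ref{lem:fibre}. This proves the theorem for $n=5$. For $n>5$,
replace $Z$ by $Z\times\PP^{n-5}$ and $L$ by $L\boxtimes\OO(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:levi}]
Take $Z$ and $L$ as just constructed, with $\dim Z=n-1$. Let $Y$ be the
total space of $L^{-1}$, and identify $Z$ with its zero section. The
Taylor coefficients along $Z$ of a holomorphic function on $Y$ are
sections of $L^k$, $k\ge0$. Hence (3) follows from
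Theorem~\ref{thm:kodaira}.

Real analytic sections of a real analytic vector bundle are dense among
the smooth ones in the fine $C^2$-topology (ref.~\cite{Wh} and
\cite{Gr58}). Positivity of the curvature is an open condition in this
topology. One may therefore take the positively curved metric $h$ on $L$
to be real analytic. Let $\rho$ be the squared dual norm on $Y$, and set
\[
  \Psi:=\rho+\Phi .
\]
This is a real analytic exhaustion of $Y$. Locally
$\rho=|\zeta|^2e^{\phi}$, where $\zeta$ is a fibre coordinate and $\phi$
is strictly plurisubharmonic on an open subset of $Z$. Outside the zero
section,
\[
  \iddbar\rho
  =\rho\,\bigl(\iddbar\phi+i\,\partial\log\rho\wedge\dbar\log\rho\bigr)>0 ,
\]
while on the zero section
$\iddbar\rho=e^\phi\,i\,d\zeta\wedge d\bar\zeta$. Thus $\Psi$ is
plurisubharmonic and satisfies (2). The same formulas show that
$he^{-\rho}$ has positive curvature on the pull-back of $L$ to $Y$,
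which proves (1).
\end{proof}

\begin{remark}\label{rem:final}
For every $c$, all high powers of $L$ are very ample on
$\{\Phi<c\}\subset Z$ (ref.~\cite{Fu} and \cite{Oh83}). Their sections
define holomorphic functions on $\{\Psi<c\}$ which separate the points
outside the zero section. So $Y$ has many holomorphic functions on each
sublevel set of a plurisubharmonic exhaustion, although it has only
constant ones globally.
\end{remark}

\end{document}
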